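# Syntactic Complexity of Suffix-Convex Languages and All-Sided Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The syntactic complexity of a regular language is the size of its syntactic semigroup. Brzozowski, Szykuła and Ye showed that it is at most $n^{n-1}+n-1$ for left ideals and suffix-closed languages of state complexity $n$. We extend this bound, and the uniqueness of the semigroup meeting it, to all suffix-convex languages. For suffix-convex languages that are neither left ideals nor suffix-closed, we prove that the tight bound is $3n^{n-2}+n-2$ for $3\le n\le 6$, and $n(n-1)^{n-2}+(n-1)^2$ for $n\ge7$. This proves a conjecture of Sinnamon for $n=3$ and $n\ge 7$, and corrects it for $n=4,5,6$. We also show that the syntactic complexity of all-sided ideals and subword-closed languages is $n!\,\theta^{-n}e^{O(\log^2 n)}$, for an explicitly defined constant $\theta>2$.

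## 1 Introduction

The *syntactic complexity* of a regular language is the number of transformations that non-empty words induce on the states of its minimal deterministic finite automaton (DFA). For a class of languages, one asks how large this number can be when the DFA has $n$ states. Definitions are collected in Section 2.

Brzozowski, Szykuła and Ye [5] answered this question for right, left, and two-sided ideals and for their complements. For left ideals and suffix-closed languages they obtained the bound $n^{n-1}+n-1$, and showed that only one semigroup meets it. They left the case of all-sided ideals open.

Ideals and closed languages are instances of *convex* languages [1, 9]. Proper prefix-convex languages were treated by Brzozowski and Sinnamon [3]. The suffix-convex languages comprise the left ideals, the suffix-closed languages, the suffix-free languages, and the remaining ones, called *proper*. For suffix-free languages the tight bound is $(n-1)^{n-2}+n-2$ when $n\ge6$ [4]. Sinnamon [8] constructed proper languages of syntactic complexity $n(n-1)^{n-2}+(n-1)^2$ and conjectured that they are optimal. He noted that this would extend the bound for left ideals to the whole class.

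We determine the exact bound for proper suffix-convex languages for every $n\ge3$, and thereby obtain this extension (Theorem 11). The conjectured formula is correct except for $n=4,5,6$. The theorem also gives new information about left ideals: a transition semigroup that is not contained in the maximal one is at most a fraction $1/e+o(1)$ of its size.

All-sided ideals are piecewise testable, hence $\mathcal J$-trivial. The best earlier upper bound that we know for them is therefore the bound $\lfloor e(n-1)!\rfloor$ of Brzozowski and Li [2]. We lower it by an exponential factor and give witnesses that match the new bound up to a factor $e^{O(\log^2n)}$ (Theorem 17). We do not obtain an exact formula for this class.

The upper bound for left ideals in [5] comes from an injection into the witness semigroup. We count transformations directly instead, starting from the ternary relation and the preorder introduced by Sinnamon [8]. For all-sided ideals we encode the rough shape of a transformation by a short list of states, in the spirit of the method of Kleitman and Winston [6].

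Section 3 bounds the number of monotone transformations of a poset. Suffix-convex languages are studied in Section 4, and all-sided ideals in Section 5. Section 6 lists some remaining problems.

## 2 Preliminaries

Let $\Sigma$ be a finite alphabet; its size is not restricted. A non-empty language $L$ is a *left ideal* if $L=\Sigma^*L$, and an *all-sided ideal* if it is closed under inserting letters. Apart from $\Sigma^*$, the *suffix-closed* and *subword-closed* languages are the complements of these two kinds of ideals. A language is *suffix-free* if none of its words is a proper suffix of another. It is *suffix-convex* if $w,uvw\in L$ implies $vw\in L$.

A minimal DFA of $L$ has state set $Q_n=\{0,\dots,n-1\}$ and initial state $0$. The languages $K_q$ accepted from the states $q$ are the distinct *quotients* of $L$, and $K_0=L$. We write $\kappa(L)=n$. Transformations and words act on the right. The *transition semigroup* consists of the transformations induced by non-empty words. It is isomorphic to the syntactic semigroup, and its size is denoted by $\sigma(L)$.

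For a preorder $\preceq$, put ${\uparrow}p=\{q\mid p\preceq q\}$ and $u(p)=|{\uparrow}p|$. An *up-set* is a union of sets ${\uparrow}p$. A map $t$ is *monotone* if $p\preceq q$ implies $pt\preceq qt$, and *extensive* if $q\preceq qt$ for all $q$. A *star* is a poset with a least element whose other elements are pairwise incomparable.

Let $S_n$ consist of the transformations of $Q_n$ that fix $0$ or are constant. This is the maximal semigroup of [5]. It is also the set of monotone transformations of the star with least element $0$. Put
$$\lambda(n)=|S_n|=n^{n-1}+n-1,\qquad V(n,a)=\lambda(a)\,n^{n-a}+n-a .$$
In particular,
$$V(n,2)=3n^{n-2}+n-2,\qquad V(n,n-1)=n(n-1)^{n-2}+(n-1)^2 .$$
For $n\ge3$, let $\mu(n)$ be the larger of these two numbers. Both are less than $\lambda(n)$; for the second, use $n^{n-2}-(n-1)^{n-2}\ge n-2$.

**Table 1.** The bounds for small $n$.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
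|---|---|---|---|---|---|---|
| $V(n,2)$ | 10 | 50 | 378 | 3892 | 50426 | 786438 |
| $V(n,n-1)$ | 10 | 45 | 336 | 3775 | 54468 | 941241 |
| $\lambda(n)$ | 11 | 67 | 629 | 7781 | 117655 | 2097159 |

We often use the fact that, for fixed $c>0$, both $(\frac m{m+c})^{m}$ and $(\frac m{m+c})^{m-1}$ decrease with $m$. In particular, $z_n=(1-1/n)^{n-2}$ decreases to $1/e$, with $z_5=0.512$, $z_6<0.5$ and $z_8<0.45$. For $n\ge9$ we have $nz_n>3$. Together with Table 1, this shows that $\mu(n)=V(n,2)$ for $n\le6$ and $\mu(n)=V(n,n-1)$ for $n\ge7$.

**Proposition 1.**

1. If $n\ge4$, then $(n-2)\mu(n-1)\le\frac25\mu(n)$.
2. If $3\le a\le n-2$, then $\lambda(a)n^{n-a}\le\frac45\mu(n)$.
3. If $2\le a\le n-1$, then $V(n,a)\le\mu(n)$.

*Proof.* 1. For $n\le7$, use Table 1. For $n\ge8$, the left side is
$$(n-1)(n-2)^{n-2}+(n-2)^3\le n(n-2)^{n-2}\le(6/7)^6\,n(n-1)^{n-2},$$
and $(6/7)^6<2/5$.

2. We have $\lambda(a)n^{n-a}\le\frac{11}9a^{a-1}n^{n-a}$. The right side is log-convex in $a$, so it suffices to bound it at the endpoints. At $a=3$ it is $11n^{n-3}\le\frac{11}{15}\cdot3n^{n-2}$. At $a=n-2\ge4$, its ratio to $n(n-1)^{n-2}$ is
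$$\frac{11}9\cdot\frac n{n-2}\Big(\frac{n-2}{n-1}\Big)^{n-2}\le\frac{11}9\cdot\frac32\Big(\frac45\Big)^4<\frac45 .$$

3. This follows from part 2 and the definition of $\mu$, since $n-a\le\mu(n)/5$. ∎

## 3 Monotone Transformations of Posets

**Lemma 2.** An $n$-element poset with a least element has at most $\lambda(n)$ monotone transformations. If it is not a star, it has at most $V(n,2)$.

*Proof.* A star has exactly $\lambda(n)$, so assume that the poset is not a star; then $n\ge3$. Call the least element $0$. Choose $x\ne0$ with $d=u(x)\ge2$ as large as possible, and let $k=n-1-d$. At most $u(p)^ku(q)^{d-1}$ monotone transformations send $0$ to $p$ and $x$ to $q$, and necessarily $p\preceq q$. Put
$$s_1=\sum_{j=0}^{d-1}(d-j)^{d-1},\qquad s_2=\sum_{j=0}^{d-1}(j+1)(d-j)^{d-1}.$$

For $p\neq0$, list ${\uparrow}p$ as $q_0,q_1,\dots$ along a linear extension. Then $u(q_j)\le d-j$, and $q_j$ has at most $j+1$ lower bounds in ${\uparrow}p$. Sum separately over $p=0$, over the $k$ non-zero elements $p\notin{\uparrow}x$, and over $p\in{\uparrow}x$. This bounds the number of monotone transformations by
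$$N=n^{n-2}+n^k(kd^{d-1}+s_1)+d^k(ks_1+s_2).$$
With $\rho=(1-1/d)^{d-1}$, Bernoulli's inequality gives $(d-j)^{d-1}\le d^{d-1}\rho^j$. Hence $s_1\le d^{d-1}/(1-\rho)$ and $s_2\le d^{d-1}/(1-\rho)^2$.

**Case 1:** $d=2$.
Here $N=3n^{n-2}-3n^{n-3}+(3n-5)2^{n-3}$. This equals $V(n,2)$ for $n=3,4$. For $n\ge5$ it is below $3n^{n-2}$, because $(n/2)^{n-3}\ge n$.

**Case 2:** $d\ge3$ and $k=0$.
For $n=4,5,6,7$ the values of $N$ are $50$, $371$, $3724$, $47244$. For $n\ge8$ we have $\rho<2/5$, so $N\le(1+\frac{40}9z_n)n^{n-2}<3n^{n-2}$.

**Case 3:** $d\ge3$ and $k\ge1$.
Now $\rho\le4/9$. With $y=d/(d+k+1)$ we obtain
$$N/n^{n-2}\le1+(k+1.8)(y^{d-1}+1.8y^d).$$
The right side decreases with $d$, and for $d=3$ it decreases with $k$. It is below $2.83$ at $(d,k)=(4,1)$ and at $(3,2)$. Only $(d,k)=(3,1)$ remains, where $n=5$ and $N=342$. ∎

**Lemma 3.** An $m$-element poset that is not an antichain has at most $(m+1)m^{m-2}$ monotone transformations.

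*Proof.* After reversing the order if necessary, there is an element $x$ with $d=u(x)\ge2$ such that no element has more than $d$ upper bounds or more than $d$ lower bounds.

If $d=2$, the poset consists of $j\ge1$ disjoint two-element chains and some isolated points. The count is then $(m+j)^jm^{m-2j}$. For $j=1$ this is the stated bound. For $j\ge2$ it is at most $m^m(\frac3{2m})^2\le m^{m-1}$.

Let $d\ge3$ and $j=m-d$. If $xt\in{\uparrow}x$, then $t$ maps ${\uparrow}x$ into itself. By Lemma 2, there are thus at most $\lambda(d)+jd^{d-1}$ possible restrictions of $t$ to ${\uparrow}x$. It suffices to show that this number is at most $(m+1)m^{d-2}$. For $d=3$ the inequality reads $(m-4)^2\ge0$. For $d\ge4$,
$$(m+1)m^{d-2}\ge d^{d-2}(d+j+1)\Big(1+\frac{j(d-2)}d\Big)\ge d^{d-2}\big((j+1)d+1\big)\ge\lambda(d)+jd^{d-1}.\qquad∎$$

## 4 Suffix-Convex Languages

### 4.1 Basic Properties

A *frame* is a finite set $Q$ of states, with a distinguished state $0$, together with pairwise distinct sets $K_q$ for $q\in Q$. In this section we write
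$$p\preceq q\iff K_0\cap K_q\subseteq K_p .$$
This is a preorder, and $0\preceq q$ for all $q$. Its equivalence classes are simply called *classes*. Thus $p$ and $q$ lie in the same class exactly when $K_0\cap K_p=K_0\cap K_q$.

A transformation $t$ of $Q$ is *admissible* if

- **(A1)** $K_p\cap K_q\subseteq K_r$ implies $K_{pt}\cap K_{qt}\subseteq K_{rt}$, and
- **(A2)** $t$ is monotone with respect to $\preceq$.

An admissible transformation preserves inclusion of the sets $K_q$, maps each class into a class, and maps $Q$ into ${\uparrow}(0t)$. If $0\in R\subseteq Q$ and $Rt\subseteq R$, then $t|_R$ is admissible for the frame on $R$.

These notions and the next proposition are due to Sinnamon [8], whose preorder is the reverse of ours.

**Proposition 4.** If $L$ is suffix-convex, then every transformation in the transition semigroup of its minimal DFA is admissible for the frame of its quotients.

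*Proof.* Let the word $v$ induce $t$. Taking quotients by $v$ gives (A1). For (A2), let $p\preceq q$, $q=0u$ and $w\in K_0\cap K_{qt}$. Then $w,uvw\in L$, so $vw\in L$. Hence $vw\in K_0\cap K_q\subseteq K_p$, that is, $w\in K_{pt}$. ∎

### 4.2 Lower Bound

**Definition 5 (Witness: Suffix-Convex Languages).** For $2\le a\le n$, let $S_{n,a}$ consist of the constant transformations of $Q_n$ and of all $t$ such that $Q_at\subseteq Q_a$ and $t|_{Q_a}\in S_a$. Let $\mathcal W_{n,a}$ be the DFA on $Q_n$ with initial state $0$, single final state $1$, and one letter for each element of $S_{n,a}$.

For $a=n$ this gives the semigroup $S_n$ of [5]. For $a=n-1$ it gives the size first attained in [8]. The choice $a=2$ exceeds that size when $n=4,5,6$.

**Lemma 6.** The DFA $\mathcal W_{n,a}$ is minimal, its language $L$ is suffix-convex, and $\sigma(L)=V(n,a)$. If $a<n$, then $L$ is proper.

*Proof.* The set $S_{n,a}$ is closed under composition and has $\lambda(a)n^{n-a}+n-a$ elements. Every state is reached by a constant. For $p\ne0$, the letter sending $p$ to $1$ and all other states to $0$ is accepted only from $p$. So the DFA is minimal.

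Suppose that $w,uvw\in L$. If $v$ or $w$ induces a constant, then $0vw=0uvw=1$. Otherwise both words map $Q_a$ into itself. Since $0w=1\ne0$, the word $w$ sends all of $Q_a$ to $1$, and again $0vw=1$. Hence $L$ is suffix-convex.

As $L$ is non-empty and does not contain the empty word, it is not suffix-closed. Some letter induces the identity, so $L$ is not suffix-free. If $a<n$, let the letter $c$ send $Q_a$ to $1$ and the other states to $0$, and let $d$ send all states to $n-1$. Then $c\in L$ and $dc\notin L$, so $L$ is not a left ideal. ∎

### 4.3 Upper Bound

Fix a frame with $n\ge3$ states, and let $T$ be the set of its admissible transformations.

Monotonicity alone is not enough. If the non-zero states form one class, then (A2) allows more than $(n-1)^n$ transformations. The next lemma uses (A1) to save the missing factor of order $n$. Put
$$\beta(b)=b^b+b^{b-1}+b .$$

**Lemma 7.** Let $B$ be a class of size $b\ge2$ with $0\notin B$. The transformations $t\in T$ with $Bt\subseteq B$ and $0t\in B\cup\{0\}$ have at most $\beta(b)$ distinct restrictions to $B\cup\{0\}$.

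*Proof.* Write $p\perp I$ if $K_p\cap K_q$ is the same set for all $q\in I$. By (A1), $p\perp I$ implies $pt\perp It$. If $p\perp I$ and $p\in I$, then $K_p\subseteq K_q$ for all $q\in I$. So at most one state of $I$ has this property.

Let $M$ be the set of transformations of $B$ that satisfy (A1) on $B$. For $f\in M$, let $c(f)$ be the number of $p\in B$ with $p\perp Bf$. Since $0\perp B$, we have $0t\perp Bt$. Hence the number of restrictions is at most
$$N=|M|+\sum_{f\in M}c(f).$$

**Case 1:** $K_p\subset K_q$ for some distinct $p,q\in B$.
Lemma 3, applied to inclusion, gives $|M|\le(b+1)b^{b-2}$. Also $c(f)\le b-|Bf|+1$. Thus $1+c(f)\le b$, except for the $b$ constants, where $1+c(f)=b+1$. Therefore $N\le b|M|+b\le\beta(b)$.

**Case 2:** The sets $K_q$ with $q\in B$ are pairwise incomparable.
For $I\subseteq B$ we now have
$$p\perp I\ \text{ and }\ p\in I\quad\Longrightarrow\quad I=\{p\}.\tag{1}$$
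Suppose that there are no distinct $x,y,z\in B$ with $x\perp\{y,z\}$. Then $c(f)=0$ for all non-constant $f$, and $N\le b^b+b^2\le\beta(b)$. So we may assume that such $x,y,z$ exist, and hence that $b\ge3$.

Let $f\in M$ and $p\in B$ satisfy $p\perp Bf$. Choose $j$ with $Bf^j=Bf^{j+1}$. Then $pf^j\perp Bf^j$, so $Bf^j$ is a single state by (1). Thus the graph of $f$ is a rooted tree with a loop at the root.

By (1), either $f$ is the constant with value $p$, or $p\notin Bf$. In the second situation, $(f,p)$ is determined by $p$, a rooted tree on $B\setminus\{p\}$, and the state $pf$. Cayley's formula now gives
$$\sum_{f\in M}c(f)\le b+b(b-1)^{b-1}\le b+\tfrac49b^b .$$

It therefore suffices to prove that $|M|\le b^b/2$. Call $X\subseteq B$ a *sunflower* if $|X|\ge3$ and $p\perp X\setminus\{p\}$ for every $p\in X$. Equivalently, the intersections $K_p\cap K_q$ coincide for all distinct $p,q\in X$.

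• **(a):** There is no sunflower.
In a three-element set, at most one element is in relation $\perp$ to the other two, since two such elements would make the set a sunflower. Let $f\in M$. At most $b^2$ triples $(xf,yf,zf)$ have $yf=zf$. In any other such triple the entries are distinct by (1), and $xf\perp\{yf,zf\}$. So the number of triples is at most $b^2+2\binom b3=(b^3+2b)/3\le b^3/2$, and $|M|\le b^b/2$.

• **(b):** There is a sunflower.
Let $X$ be one of the largest size $s$. By (1), each $f\in M$ is either constant on $X$ or maps $X$ bijectively onto a sunflower. If $s=b$, then $|M|\le b+b!\le b^b/2$.

Let $s<b$. A set of size $s+1$ contains at most two sunflowers of size $s$. Indeed, three of them would cover all its pairs, and any two of them share a pair, so the whole set would be a sunflower. By double counting, at most a fraction $2/(s+1)\le1/2$ of the $s$-subsets of $B$ are sunflowers. So the number of restrictions $f|_X$ is at most
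$$b+\tfrac12b(b-1)\cdots(b-s+1)\le b+\tfrac12b^{s-1}(b-2)\le\tfrac12b^s,$$
and again $|M|\le b^b/2$. ∎

**Lemma 8.** Suppose that $\{0\}$ is a class and that $p\preceq q$ for some distinct non-zero states $p,q$. Then $|T|\le\mu(n)$.

*Proof.* If all classes are singletons, Lemma 2 applies. Otherwise let $B$ be a largest class, of size $b\ge2$. Let $Y=Q\setminus(B\cup\{0\})$ and $k=|Y|=n-1-b$. If $Bt=\{0\}$, then $0t=0$. So for $k=0$, Lemma 7 gives $|T|\le\beta(b)+1\le V(n,n-1)$.

Assume that $k\ge1$. If $0t\ne0$, then no state is mapped to $0$. Hence the number of possible restrictions of $t$ to $Y\cup\{0\}$ is at most
$$H=n^k+(n-1)^{k+1}.$$
We derive two estimates. For the first, consider separately the transformations with $Bt=\{0\}$, those covered by Lemma 7, those with $Bt\subseteq B$ and $0t\in Y$, and those with $Bt\subseteq Y$. This gives
$$|T|\le(\beta(b)+1)n^k+kb^b(n-1)^k+H\sum_{D\subseteq Y}|D|^b,\tag{2}$$
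where $D$ ranges over classes. The last sum is at most $k^b$.

The second estimate is
$$|T|\le\begin{cases}(b^b+k+1)H&\text{always},\\ b^bH&\text{if $Y$ contains a class of size at least 2.}\end{cases}\tag{3}$$
If all classes in $Y$ are singletons, then $B$ can be mapped in at most $b^b+k+1$ ways, which gives (3). Suppose that $Y$ contains a class of size $c\ge2$. Fix $0t$, and let $v\in\{n-1,n\}$ be the number of available images. A class of size $i$ can be mapped in at most $vb^{i-1}$ ways. So there are at most $vb^{b-1}\cdot vb^{c-1}\cdot v^{k-c}\le b^bv^k$ transformations, and summing over $0t$ gives (3).

**Case 1:** $b=2$.

• **(a):** $Y$ contains a class of size 2.
Then $n\ge5$, and (3) gives $|T|\le4(1/n+z_n)n^{n-2}<3n^{n-2}$.

• **(b):** All classes in $Y$ are singletons.
Put $g(i)=(i+2)i^k$. For $p\in Y$, at most $g(u(p))$ transformations have $0t=p$.

Let $v$ be the common value of $u$ on $B$. Lemma 7 allows eight restrictions, of which at most four fix $0$. Adding the transformations with $Bt\not\subseteq B$, the number of $t$ with $0t\in B\cup\{0\}$ is at most
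$$4n^k+4v^k+(n-2)n^k+2(v-2)v^k=g(n)+g(v)+(v-2)v^k .$$
List the $n-1$ classes along a linear extension. Their values of $u$ are at most $n,n-1,\dots,2$, respectively. Hence
$$|T|\le\sum_{i=2}^ng(i)+(n-3)(n-1)^{n-3}.$$
For $n=4,5,6$ this equals $50$, $364$, $3529$.

For $n\ge7$, we have $g(n)\le\frac97n^{n-2}$. The last summand and $g(n-1)$ add up to $2(n-1)^{n-2}\le n^{n-2}$. The other terms total at most $n(n-1)^{n-2}/(n-2)\le0.7\,n^{n-2}$, by comparison with an integral. So $|T|<3n^{n-2}$.

**Case 2:** $b\ge3$ and $k\le b-2$.
For $(b,k)=(3,1)$ and $(4,1)$, estimate (2) gives $329\le\mu(5)$ and $3261\le\mu(6)$. For the other pairs we show that $|T|\le(n-1)^{n-1}<V(n,n-1)$. Put $\eta=(\frac n{n-1})^k\le\sqrt e$. After dividing (2) by $b^b(n-1)^k$, we need
$$\frac{\beta(b)+1}{b^b}\,\eta+k+\Big(\frac kb\Big)^b(\eta+n-1)\le\Big(1+\frac kb\Big)^b .$$
If $k=1$ and $b\ge5$, the left side is at most $1.202\cdot\frac76+1+0.003<(6/5)^5$, which suffices.

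If $k\ge2$, then $b\ge4$, and the first term is at most $\frac{325}{256}\sqrt e<2.1$. Since $\eta+n-1\le2b$ and $k/b\le(1-1/b)^2$, the third term is at most $2k(4/9)^2<0.4k$. Finally, $2.1+1.4k\le(1+k/4)^4\le(1+k/b)^b$ for $k\ge2$.

**Case 3:** $b\ge3$ and $k\ge b-1$, that is, $n\ge2b$.

• **(a):** $n\ge8$.
Since $n^k\le e(n-1)^k$, we have $H\le(n+2)(n-1)^k\le\frac54n(n-1)^k$. By (3), it suffices to show that
$$\frac{b^b+n-b}{(n-1)^{b-1}}\le\frac45 .$$
This ratio decreases with $n$. At $n=8$ it is $32/49$ for $b=3$ and $260/343$ for $b=4$. For $b\ge5$ and $n=2b$ it is at most $(b+1)(5/9)^{b-1}<0.6$.

• **(b):** $n\le7$.
Then $b=3$. For $n=7$, estimate (3) gives $31\cdot1639=50809\le\mu(7)$.

Let $n=6$. If $Y$ consists of two classes, (2) gives $3112$. If $Y$ is one class, then mapping each class into a class leaves at most $6(1+27+8)(1+9+4)=3024$ transformations. Both numbers are below $\mu(6)$. ∎

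**Lemma 9.** For every frame on $Q_n$ with $n\ge3$, either $T\subseteq S_n$ or $|T|\le\mu(n)$.

*Proof.* The class of $0$ is $C=\{q\mid K_0\subseteq K_q\}$. Let $a=|C|$, $R=Q_n\setminus C$ and $r=n-a$. Inclusion of the sets $K_q$ makes $C$ a poset with least element $0$.

**Case 1:** $a=n$.
Every $t\in T$ is monotone for inclusion. If this poset is a star, then $T\subseteq S_n$. Otherwise Lemma 2 gives $|T|\le V(n,2)$.

**Case 2:** $a=1$.
Either $\preceq$ is a star and $T\subseteq S_n$, or Lemma 8 applies.

**Case 3:** $2\le a\le n-1$.
Let $T_C$ and $T_R$ consist of the $t\in T$ with $0t\in C$ and $0t\in R$, respectively. Every $t\in T_C$ maps $C$ into itself and preserves inclusion. By Lemma 2 there are at most $\lambda(a)$ choices for $t|_C$, so $|T_C|\le\lambda(a)n^r$.

If no two distinct states of $R$ are related by $\preceq$, then $T_R$ contains only constants, and $|T|\le V(n,a)\le\mu(n)$. So assume that two of them are related; in particular, $r\ge2$. Let $b$ be the largest size of a class in $R$.

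Every $t\in T_R$ maps $Q_n$ into $R$. Lemma 8, applied to the frame on $R\cup\{0\}$, leaves at most $\mu(r+1)$ choices for the restriction of $t$ to this set. The other $a-1$ states are mapped into the class of $0t$. Applying Proposition 1(1) $a-1$ times, we get
$$|T_R|\le b^{a-1}\mu(r+1)\le\Big(\frac{2b}{5r}\Big)^{a-1}\mu(n).$$

• **(a):** $a\ge3$.
Then $|T_R|\le\frac4{25}\mu(n)$, and $|T_C|\le\frac45\mu(n)$ by Proposition 1(2).

• **(b):** $a=2$ and $b=1$.
Then $|T_R|\le\frac15\mu(n)$. At most $n(n+1)/2+1\le\frac{11}{16}n^2$ pairs $(p,q)$ satisfy $p\preceq q$. The two related states of $R$ must be mapped to such a pair. Hence $|T_C|\le\frac{11}{16}\cdot3n^{n-2}\le\frac{11}{16}\mu(n)$.

• **(c):** $a=2$ and $b\ge2$.
Then $|T_R|\le\frac25\mu(n)$. All classes have size at most $b$, and $n\ge b+2$. So a largest class in $R$ can be mapped in at most $nb^{b-1}\le(\frac b{b+2})^{b-1}n^b\le n^b/2$ ways. Hence $|T_C|\le\frac12\mu(n)$.

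In each subcase the two fractions add up to less than 1. ∎

**Remark 10.** For $n=1$ there is only one transformation. For $n=2$ the transposition is not admissible: it violates (A1) if $K_0\subset K_1$, and (A2) otherwise. So $T\subseteq S_n$ when $n\le2$.

The main result of this section now follows.

**Theorem 11 (Suffix-Convex Languages).** Let $L$ be suffix-convex with $\kappa(L)=n$, and let $T_n$ be the transition semigroup of its minimal DFA.

1. We have $\sigma(L)\le n^{n-1}+n-1$, with equality if and only if $T_n=S_n$. This bound is tight.
2. If $T_n\subseteq S_n$, then $L$ is a left ideal or is suffix-closed.
3. If $T_n\not\subseteq S_n$, and in particular if $L$ is proper, then $n\ge3$ and
$$\sigma(L)\le\begin{cases}3n^{n-2}+n-2&\text{if }3\le n\le6,\\ n(n-1)^{n-2}+(n-1)^2&\text{if }n\ge7.\end{cases}$$
For every $n\ge3$, some proper suffix-convex language meets this bound.

*Proof.* Suppose that $T_n\subseteq S_n$. If $0w\ne0$, then $w$ induces a constant, so $0vw=0w$ for all $v$. Hence $L=\Sigma^*L$ if $0$ is not final, and the complement of $L$ satisfies this equation if $0$ is final. This proves part 2.

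The bound in part 3 is $\mu(n)$. It follows from Proposition 4, Lemma 9 and Remark 10. By Lemma 6, it is met by $\mathcal W_{n,2}$ or $\mathcal W_{n,n-1}$.

Part 1 follows because $\mu(n)<\lambda(n)$. Its bound is met by $\mathcal W_{n,n}$ for $n\ge2$, and by $\Sigma^*$ for $n=1$. ∎

## 5 All-Sided Ideals and Subword-Closed Languages

### 5.1 Basic Properties

For a finite poset $P$, let $E(P)$ be the monoid of its monotone extensive transformations. The connection between such transformations and all-sided ideals is known; see, for example, [7]. We need it in the following form.

**Proposition 12.** The transition semigroup of the minimal DFA of an all-sided ideal is contained in $E(P)$, where $P$ is the poset of its quotients. Conversely, let $P$ have $n\ge2$ elements, among them a least and a greatest one. Then there is an all-sided ideal $L$ with $\kappa(L)=n$ and $\sigma(L)=|E(P)|$.

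*Proof.* Taking quotients preserves inclusion, and closure under insertion gives $K_q\subseteq K_{qa}$ for each letter $a$. This proves the first claim.

For the second, let the least element $0$ be initial, let the greatest element $\top$ be the only final state, and use one letter for each element of $E(P)$. Since $0uv\preceq0uav$, the language is closed under insertion. State $q$ is reached by the letter that sends $0$ to $q$ and all other states to $\top$. If $q\not\preceq p$, then $p$ and $q$ are distinguished by the letter that fixes every $r\preceq p$ and sends all other states to $\top$. ∎

We now define the constant in our bound. For $y_0>0$, put
$$y_1=1,\qquad y_{i+1}=\exp(-y_{i-1}/y_i)\quad(i\ge1),\tag{4}$$
and let
$$\theta=\inf_{y_0>0}\ \sum_{i\ge0}y_i .$$
Numerical evaluation indicates that $\theta\approx2.36$, with $y_0\approx0.747$. The proofs do not use these values.

For a summable sequence $x=(x_0,x_1,\dots)$ of positive reals, let
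$$G(x)=\sum_{i\ge0}x_i\ln x_{i+1}\in[-\infty,\infty).$$
For $c,w>0$, direct summation gives
$$G(c,w/2,w/4,\dots)=c\ln(w/2)+w\ln(w/8)\ge(c+w)\ln(w/8).\tag{5}$$

**Lemma 13.** We have $2<\theta<\infty$. With $\gamma=1/(e\theta)$, every positive sequence $x$ with sum $s$ satisfies $G(x)\le s\ln(\gamma s)$. Equality holds for all positive multiples of some positive sequence $x^*$ that has sum 1 and satisfies $\sum_{i>j}x^*_i\le(7/8)^j$ for all $j\ge0$.

*Proof.* For now, define $\ln\gamma$ as the supremum of $G$ over positive sequences with sum 1. It is at most $0$, and it is finite by (5). Scaling gives $G(x)\le s\ln(\gamma s)$, and it preserves equality.

Let $\Gamma$ be the set of non-negative sequences with sum 1 that satisfy the stated tail bounds. Given a positive $x$ with sum 1, we construct $x'\in\Gamma$ with $G(x')\ge G(x)$. Start with $i_0=0$. Given $i_j$, let $w_j=\sum_{i>i_j}x_i$, and let $i_{j+1}$ be the index of a largest term of this sum.

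- If $x_{i_{j+1}}>w_j/8$, put $x'_j=\sum_{i_j\le i<i_{j+1}}x_i$ and continue. Then $w_{j+1}\le\frac78w_j$.
- Otherwise put $x'_j=x_{i_j}$ and $x'_{j+l}=w_j2^{-l}$ for $l\ge1$, and stop.

Thus $x'\in\Gamma$. After a step of the first kind we have $x'_{j+1}\ge x_{i_{j+1}}$, so the terms of $G(x)$ with $i_j\le i<i_{j+1}$ total at most $x'_j\ln x'_{j+1}$. At a step of the second kind, the terms with $i\ge i_j$ total at most $(x'_j+w_j)\ln(w_j/8)$, and (5) applies. Hence $G(x')\ge G(x)$.

Extend $G$ to $\Gamma$ by $0\ln0=0$ and $c\ln0=-\infty$ for $c>0$. In the product topology, $\Gamma$ is compact. Also $G$ is upper semicontinuous, being a sum of non-positive upper semicontinuous terms. So $G$ attains a maximum on $\Gamma$, and this maximum is at least $\ln\gamma$. In a maximizer, no positive term is followed by a zero. Deleting the initial zeros gives a positive $x^*\in\Gamma$ with $G(x^*)=\ln\gamma$.

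The sequence $x^*$ maximizes $G(x)-s\ln(\gamma s)$ over all positive summable sequences. Differentiating with respect to $x_i$, with $x^*_{-1}=0$, gives
$$\ln x^*_{i+1}+x^*_{i-1}/x^*_i=1+\ln\gamma .$$
Thus $x^*_1=e\gamma$, and $x^*/x^*_1$ is a solution of (4) with sum $1/(e\gamma)$.

Conversely, a solution $y$ of (4) with finite sum $s$ has $G(y)=-s$. So $-s\le s\ln(\gamma s)$, that is, $s\ge1/(e\gamma)$. Therefore $\theta=1/(e\gamma)$, and the infimum is attained. It exceeds 2 because $y_0+1+e^{-y_0}>2$. ∎

### 5.2 Lower Bound

**Definition 14 (Witness: All-Sided Ideals).** Let $k=\lceil\log_{8/7}n\rceil$, and let $n$ be so large that $s=n-k-3>0$. Partition $\{1,\dots,n-2\}$ into sets $A_0,\dots,A_k$ with $|A_i|\ge\lceil sx_i^*\rceil$. This is possible because $s+k+1=n-2$. Put $A_{k+1}=\{n-1\}$. Let $P_n$ be the poset on $Q_n$ in which $0$ is least, each $A_i$ is an antichain, and all of $A_i$ lies below all of $A_j$ for $i<j$.

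**Lemma 15.** $\ln|E(P_n)|\ge n\ln(\gamma n)-O(\log^2n)$.

*Proof.* Every transformation that fixes $0$ and $n-1$ and maps $A_i$ into $A_{i+1}$ for $i\le k$ belongs to $E(P_n)$. For $i>k$ we have $sx_i^*\le s(7/8)^k\le1$. Hence
$$\ln|E(P_n)|\ge\sum_{i=0}^k|A_i|\ln|A_{i+1}|\ge\sum_{i=0}^ksx^*_i\ln(sx^*_{i+1})\ge G(sx^*)=s\ln(\gamma s).$$
The claim follows because $s=n-O(\log n)$. ∎

### 5.3 Upper Bound

An arbitrary poset need not have layers. We show that each transformation in $E(P)$ determines $O(\log n)$ approximate layers, and that two states suffice to describe each of them.

**Lemma 16.** For every $n$-element poset $P$ with $n\ge2$, we have $\ln|E(P)|\le n\ln(\gamma n)+O(\log^2n)$, with an absolute implied constant.

*Proof.* For non-empty up-sets $W\subseteq U$, let $E(U,W)$ be the set of monotone extensive maps from $U$ to $W$. We claim that
$$|E(U,W)|\le\Big(\frac{|W|}8+3\Big)^{|U|}+\sum_{(p,q)}\big(|U'|-|W'|+2\big)^{|U|-|U'|}\,|E(U',W')|.\tag{6}$$
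Here $U'=\{r\in W\mid r\succ p\}$ and $W'={\uparrow}q$. The sum is over the pairs $p\in U$, $q\in W$ with $p\prec q$ and $|W'|\le\frac78|W|$. For such pairs, $W'\subseteq U'\subseteq W$ are non-empty up-sets.

For $t\in E(U,W)$ and $p\in U$, define
$$A(p,t)=\{q\in W\mid p\preceq q,\text{ and }q\preceq rt\text{ for all }r\succ p\}.$$
This set contains $pt$, and it depends only on the values of $t$ strictly above $p$. Let $\alpha(t)=\max_p|A(p,t)|$.

**Case 1:** $\alpha(t)\le|W|/8+3$.
Choose the values of $t$ from the top down, along a linear extension. At each step there are at most $|W|/8+3$ choices. This gives the first term of (6).

**Case 2:** $\alpha(t)>|W|/8+3$.
Choose $p$ with $|A(p,t)|=\alpha(t)$, and let $q$ be a maximal element of $A(p,t)$. Since $\alpha(t)\ge2$, we have $q\succ p$. By the definition of $A(p,t)$, the map $t$ sends $U'$ into $W'$.

By the maximality of $q$, we have $A(p,t)\setminus\{p,q\}\subseteq U'\setminus W'$. Thus $\alpha(t)\le|U'|-|W'|+2$, which also gives $|W'|\le\frac78|W|$. Given $(p,q)$ and $t|_{U'}\in E(U',W')$, choose the other values from the top down. There are at most $|U'|-|W'|+2$ choices for each. This proves (6).

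Iterate (6), starting from $U=W=P$. The iteration has depth at most $\log_{8/7}n$, and each step involves at most $n^2$ pairs. So $|E(P)|$ is at most a sum of $e^{O(\log^2n)}$ terms of the form
$$\Pi=\Big(\frac{w_k}8+3\Big)^{u_k}\prod_{i=0}^{k-1}(u_{i+1}-w_{i+1}+2)^{u_i-u_{i+1}},$$
where $k\le\log_{8/7}n$ and $n=u_0=w_0\ge u_1\ge w_1\ge\dots\ge u_k\ge w_k\ge1$.

For such a term, let $w=w_k+24$ and define
$$x_i=u_i-u_{i+1}+2\quad(i<k),\qquad x_k=u_k-w_k+2,\qquad x_{k+j}=w2^{-j}\quad(j\ge1).$$
The factor of the product with index $i$ is at most $x_{i+1}^{x_i}$. The leading factor is $(w/8)^{u_k}\le(w/8)^{x_k+w}$. By (5), it follows that $\ln\Pi\le G(x)$.

The sum of $x$ is $s=n+2k+26$. So Lemma 13 gives $\ln\Pi\le s\ln(\gamma s)=n\ln(\gamma n)+O(\log^2n)$. ∎

**Theorem 17 (All-Sided Ideals, Subword-Closed Languages).** The largest syntactic complexity of an all-sided ideal with $n$ quotients is
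$$n!\,\theta^{-n}\,e^{O(\log^2n)}.$$
The same holds for subword-closed languages.

*Proof.* By Proposition 12 and Lemmas 15 and 16, the maximum is $(\gamma n)^ne^{O(\log^2n)}$. Substitute $\gamma=1/(e\theta)$ and apply Stirling's formula. Complementation changes neither $\kappa$ nor $\sigma$, which gives the second statement. ∎

## 6 Conclusions

Suffix-convexity alone forces the bound $n^{n-1}+n-1$. Every transition semigroup in this class with more than $\mu(n)$ elements lies inside the maximal semigroup for left ideals, and this threshold is exact for all $n\ge3$. For all-sided ideals, we have determined the logarithm of the syntactic complexity up to an additive term $O(\log^2n)$.

Our witnesses have one letter for each transformation, and we have not determined the smallest alphabets that suffice. We also do not know whether the exact maximum for all-sided ideals is always attained by a poset made of layers, as in Definition 14.

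## References

1. T. Ang, J. Brzozowski. Languages convex with respect to binary relations, and their closure properties. *Acta Cybernetica* 19 (2009).
2. J. Brzozowski, B. Li. Syntactic complexity of $\mathcal R$- and $\mathcal J$-trivial regular languages. *Internat. J. Found. Comput. Sci.* 25 (2014), 807–821.
3. J. Brzozowski, C. Sinnamon. Complexity of prefix-convex regular languages. arXiv:1605.06697.
4. J. Brzozowski, M. Szykuła. Syntactic complexity of suffix-free languages. arXiv:1412.2281.
5. J. Brzozowski, M. Szykuła, Y. Ye. Syntactic complexity of regular ideals. *Theory Comput. Syst.*, doi:10.1007/s00224-017-9803-8; arXiv:1509.06032.
6. D. Kleitman, K. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41 (1982), 167–172.
7. O. Klíma, L. Polák. On varieties of ordered automata. arXiv:1712.08455.
8. C. Sinnamon. Complexity of proper suffix-convex regular languages. arXiv:1805.03375.
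9. G. Thierrin. Convex languages. In *Automata, Languages and Programming*, North-Holland, 1973.
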